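\documentclass[reqno,12pt]{amsart}

\title[Bases in model subspaces]{Unconditional bases in model subspaces of Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Model spaces, Blaschke products, Hardy spaces, unconditional bases,
  local unconditional structure, approximation property.}
\subjclass[2020]{30H10; 30J05, 46B15, 46B28, 46E15}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

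\begin{document}

\begin{abstract}
We determine the exponents $p\in[1,\infty)$ for which every model subspace of
$H^p$ has an unconditional basis. For $p>1$ the infinite dimensional ones are
isomorphic to $\ell^p$. For $p=1$ they all have the metric approximation
property, but some have no unconditional basis.

The examples are explicit. If a Blaschke product has zeros $j+\mi\eps_j$,
with $\eps_j$ small and decreasing to $0$, its model space in $H^1$ has an
unconditional basis if and only if $\eps_j=O(j^{-a})$ for some $a>0$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to decide whether the model spaces
\[
K^p_\theta=H^p\cap\theta\,\overline{zH^p},\qquad 1\le p<\infty,\quad
\theta\text{ inner},
\]
always have an unconditional basis. These are the proper closed subspaces of
$H^p$ which the backward shift maps into themselves~\cite{cima-ross}. The
space $H^p$ has such a basis, even for
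$p=1$~\cite{maurey,carleson,wojtaszczyk}. When $p>1$ and $\theta$ is a Blaschke
product, the Malmquist--Takenaka functions form a Schauder basis of
$K^p_\theta$ (see~\cite{coifman-peyriere}). For $\theta=z^n$, however, this is
the trigonometric system, whose unconditional constant grows with $n$ if
$p\ne2$. Unconditional bases of reproducing kernels are obtained, under various
hypotheses, in~\cite{shapiro-shields,HNP,amar-hartmann}. For $p=1$,
descriptions by discrete Hardy spaces are known for the Paley--Wiener
space~\cite{eoff} and for one-component inner functions~\cite{bessonov};
see~\cite{dyakonov} for some anomalies of this endpoint. As far as we know,
the question had not been answered for general $\theta$.

The answer is positive for $p>1$ and negative for $p=1$. The negative part is
our main result (Theorem~\ref{main}), and it comes with a sharp threshold. Let
$\frac1{16}\ge\eps_1\ge\eps_2\ge\cdots>0$ tend to $0$, and let $B$ be the
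Blaschke product of the upper half plane with zeros
\[
\lambda_j=j+\mi\eps_j,\qquad j\ge1.
\]
If $\eps_j=O(j^{-a})$ for some $a>0$, then $K^1_B$ is isomorphic to $\ell^1$.
In every other case, for instance if $\eps_j=1/(16+\log j)$, it has no
unconditional basis, and it is not even isomorphic to a complemented subspace of
a Banach lattice. Yet $B$ is an interpolating Blaschke product, so for
$1<p<\infty$ the kernels $1/(x-\bar\lambda_j)$ are an unconditional basis of
$K^p_B$.\medskip

We also prove two statements valid for all inner functions. For $p>1$, the
space $K^p_\theta$ is finite dimensional or isomorphic to $\ell^p$
(Theorem~\ref{reflexive}); this is a short deduction from a theorem of Jones.
The space $K^1_\theta$ has the metric approximation property
(Theorem~\ref{MAP}); here we adapt Vitushkin's scheme of localizing and matching
moments~\cite[Ch.~VIII]{gamelin}. We do not decide whether $K^1_\theta$ always
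has a Schauder basis.

\section{Notation and preliminaries}

All spaces are complex, and $C$ denotes absolute constants. Let $\mu$ be the
normalized Lebesgue measure on $\T$. For $V\in L^1(\T)$ we write
\[
PV(z)=\int_\T\frac{V(w)}{1-z\bar w}\,\dif\mu(w),
\]
and use the same symbol for the boundary values. This function is in $H^s$ for
$s<1$, so it is in $H^1$ as soon as its boundary values are integrable. For
facts on Hardy spaces we refer to~\cite{garnett}.

For an inner function $\theta$ put
\[
P_\theta V=PV-\theta P(\bar\theta V).
\]
Let $1<p<\infty$. The two terms are the projections of $L^p$ onto the nested
subspaces $H^p\supset\theta H^p$, and they have the same norm $C_p$. This
independence of $\theta$ is the tool used in~\cite{coifman-peyriere} for chains
of invariant subspaces. Thus $P_\theta$ projects $L^p$ onto $K^p_\theta$, we have
$H^p=K^p_\theta\oplus\theta H^p$, and
\begin{equation}\label{proj}
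\|P_\theta\|\le2C_p,\qquad
\|P_\theta-P_{\theta'}\|\le2C_p\|\theta-\theta'\|_\infty .
\end{equation}
\smallskip

On the upper half plane we set $K^p_B(\R)=H^p(\R)\cap B\,\overline{H^p(\R)}$.
Let $\kappa(z)=\mi(1+z)/(1-z)$ and $\theta=B\circ\kappa$. The map
$f\mapsto(f\circ\kappa)\kappa'$ is an isomorphism of $H^1(\R)$ onto $H^1(\T)$.
Since $\overline{\kappa'}=-z^2\kappa'$ on $\T$, it carries $K^1_B(\R)$ onto
$H^1\cap\theta\,\overline{z^2H^1}$. Hence, for nonconstant $B$,
\begin{equation}\label{transfer}
K^1_\theta\ \text{ is isomorphic to }\ K^1_B(\R)\oplus{\mathbb C}.
\end{equation}
We shall use Carleson's embedding theorem: if a positive measure $\sigma$ on the
upper half plane gives mass at most $\alpha h$ to every square of side $h$
standing on the real axis, then $\int|f|\,\dif\sigma\le C\alpha\|f\|_1$ for
$f\in H^1(\R)$.\medskip

A Banach space $X$ has \emph{local unconditional
structure}~\cite{gordon-lewis} if there is $\Lambda\ge1$ with the following
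property. For each finite dimensional $F\subset X$ there are finitely many
$y_\nu\in X$ and $y_\nu^*\in F^*$ such that, for $f\in F$ and
$|\omega_\nu|\le1$,
\begin{equation}\label{lust}
f=\sum_\nu y_\nu^*(f)\,y_\nu,\qquad
\Bigl\|\sum_\nu\omega_\nu\, y_\nu^*(f)\,y_\nu\Bigr\|\le\Lambda\|f\|.
\end{equation}
Spaces with an unconditional basis and Banach lattices have this property, and
it passes to complemented subspaces~\cite[Ch.~17]{DJT}.

\section{Model spaces on the torus}

\subsection{The case $p>1$}

\begin{theorem}\label{reflexive}
Let $1<p<\infty$. If $\theta$ is inner and is not a finite Blaschke product,
then $K^p_\theta$ is isomorphic to $\ell^p$.
\end{theorem}

\begin{proof}
Jones~\cite{jones} proved that every unimodular function on $\T$ is a uniform
limit of quotients of interpolating Blaschke products. So there are two such
products with $\|\theta B-B'\|_\infty<1/(4C_p^2)$. Let $Q=P_{\theta B}$ and
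$Q'=P_{B'}$. On the range of $Q$ we have $1-QQ'=Q(Q-Q')$, which has norm less
than $1$ by~\eqref{proj}. Thus $QQ'$ is invertible on $K^p_{\theta B}$.
Similarly $Q'Q$ is invertible on $K^p_{B'}$, so these two spaces are isomorphic.

By the interpolation theorem of Shapiro and Shields~\cite{shapiro-shields},
$K^p_{B'}\simeq H^p/B'H^p$ is isomorphic to $\ell^p$. The subspace $K^p_\theta$
of $K^p_{\theta B}$ is complemented by $P_\theta$. Finally, every infinite
dimensional complemented subspace of $\ell^p$ is isomorphic to
$\ell^p$~\cite{pelczynski}.
\end{proof}

\subsection{Approximation when $p=1$}

Let $\cH=H^1\oplus\overline{zH^1}$, with the norm
$\|V\|_\cH=\|V\|_1+\|PV\|_1$. It contains $L^2$ as a dense subspace.

Fix $n\ge8$ and let $\zeta_j=\e^{2\pi\mi j/n}$, with $j$ taken modulo $n$. Let
$I_j$ be the arc from $\zeta_{j-1}$ to $\zeta_{j+1}$, and $I_j^*$ the arc from
$\zeta_{j-2}$ to $\zeta_{j+2}$. Let $\chi_j$ be the tent function on $I_j$ with
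$\chi_j(\zeta_j)=1$, so that $\sum\chi_j=1$ and $\int\chi_j\,\dif\mu=1/n$. For
$V$ supported by $I_j$, put
\[
N_j(V)=\|V\|_1+\int_{I_j^*}|PV|\,\dif\mu .
\]

\begin{lemma}\label{local}
The following estimates hold.
\begin{enumerate}
\item[(a)] $N_j(V)\le Cn^{-1/2}\|V\|_2$ if $V$ is supported by $I_j$.
\item[(b)] $\|V\|_\cH\le CN_j(V)$ if $V$ is supported by $I_j$ and
  $\int V\,\dif\mu=0$.
\item[(c)] $\sum_jN_j(\chi_jV)\le C\|V\|_\cH$ for all $V\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Cauchy--Schwarz inequality. In (b), subtracting
$1/(1-z\bar\zeta_j)$ from the kernel gives
$|PV(z)|\le Cn^{-1}|z-\zeta_j|^{-2}\|V\|_1$ outside $I_j^*$, and we integrate.

For (c), let $r=1-1/n$. For almost every $z\in\T$,
\[
P(\chi_jV)(z)=\chi_j(z)\bigl(PV(z)-PV(rz)\bigr)
+\int_\T\Gamma_j(z,w)V(w)\,\dif\mu(w),
\]
where
\[
\Gamma_j(z,w)=\frac{\chi_j(w)-\chi_j(z)}{1-z\bar w}
+\frac{\chi_j(z)}{1-rz\bar w}.
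\]
This kernel is bounded by $Cn$. If $w\notin I_j$, its modulus is at most
$(1-r)|1-z\bar w|^{-1}|1-rz\bar w|^{-1}$. So for $z\in I_j^*$ and all $w$,
\[
|\Gamma_j(z,w)|\le C\min\{n,\ n^{-1}|z-w|^{-2}\}.
\]
The right side has bounded integral in $z$. Since the arcs $I_j^*$ have bounded
overlap and $\int|PV(rz)|\,\dif\mu(z)\le\|PV\|_1$, summing over $j$ gives (c).
\end{proof}

\begin{theorem}\label{MAP}
For every inner function $\theta$, the space $K^1_\theta$ has the metric
approximation property.
\end{theorem}

\begin{proof}
Let $W$ be the space of those $V$ for which
$\|V\|_W=\|V\|_\cH+\|\bar\theta V\|_\cH$ is finite. If $V\in W$, then
$P_\theta V\in H^1$ and
\[
\bar\theta P_\theta V=(1-P)(\bar\theta V)-\bar\theta(1-P)V\in\overline{zH^1}.
\]
So $P_\theta$ is a contraction from $W$ to $K^1_\theta$. For $f\in K^1_\theta$ we
have $P_\theta f=f$ and $\|f\|_W=3\|f\|_1$. We first approximate the identity of
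$W$.

Let $W_j$ consist of the functions supported by $I_j$ for which
$\|V\|_{(j)}=N_j(V)+N_j(\bar\theta V)$ is finite, and put
$V^\circ=V-n\chi_j\int V\,\dif\mu$. By Lemma~\ref{local}(a),
$\|V^\circ\|_{(j)}\le C\|V\|_{(j)}$. Consider the functional
$\ell(V)=\int\bar\theta V\,\dif\mu$ on the elements of $W_j$ of integral $0$. If
it vanishes, let $\psi_j=0$. Otherwise choose such an element $\psi_j$ with
$\ell(\psi_j)=1$ and $\|\psi_j\|_{(j)}\le2/\|\ell\|$. The operator
\[
Q_jV=V-V^\circ+\ell(V^\circ)\psi_j
\]
has rank at most $2$ and norm at most $C$ on $W_j$, and it fixes $\chi_j$. Both
$V-Q_jV$ and $\bar\theta(V-Q_jV)$ have integral $0$.

Let $R_nV=\sum_jQ_j(\chi_jV)$. For any scalars $a_j$ we have
$V-R_nV=\sum_j(1-Q_j)(\chi_j(V-a_j))$. Therefore, by Lemma~\ref{local}(b),
\begin{equation}\label{error}
\|V-R_nV\|_W\le C\sum_j\|\chi_j(V-a_j)\|_{(j)}.
\end{equation}
With $a_j=0$, Lemma~\ref{local}(c) shows that the finite rank operators $R_n$ are
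uniformly bounded on $W$.

Now write $U_j$ for the mean of a function $U$ on $I_j$, and take $a_j=V_j$. The
sum in~\eqref{error} is at most
$\Delta_n(V)+\Delta_n(\bar\theta V)+\Delta_n'(V)$, where
\begin{align*}
\Delta_n(U)&=\sum_jN_j\bigl(\chi_j(U-U_j)\bigr),\\
\Delta_n'(V)&=\sum_jN_j\bigl(\chi_j((\bar\theta V)_j-\bar\theta\, V_j)\bigr).
\end{align*}
By Lemma~\ref{local}, the seminorms $\Delta_n$ are uniformly bounded on $\cH$,
and the $\Delta_n'$ on $L^1$. On $L^2$ both tend to $0$ pointwise. This follows
from part (a) and the Cauchy--Schwarz inequality, because
$\sum_j\int_{I_j}|U-U_j|^2\dif\mu\to0$ for $U\in L^2$ and
\[
(\bar\theta V)_j-\bar\theta\,V_j
=\bar\theta(V-V_j)-\bigl(\bar\theta V-(\bar\theta V)_j\bigr).
\]
By density, $R_nV\to V$ for every $V\in W$. So the finite rank operators
$P_\theta R_n$ tend strongly to the identity of $K^1_\theta$, which therefore has
the approximation property.

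By a theorem of Grothendieck~\cite[Thm.~1.e.15]{LT}, a separable dual space with
the approximation property has the metric one. In view of the Krein--\v Smulian
theorem, it suffices to show that the unit ball of $K^1_\theta$ is weak$^*$
closed in $H^1$. Let $f_n=\theta\bar g_n$ be in this ball. We may suppose that
$f_n\to f\in H^1$ and $g_n\to g\in zH^1$ locally uniformly in the disk. By
Koml\'os' theorem~\cite{komlos}, the Ces\`aro means of a subsequence of $(f_n)$
converge almost everywhere. Being bounded in $L^1$, they converge in $H^{1/2}$,
necessarily to $f$. The corresponding means of $g_n=\theta\bar f_n$ then converge
to $g$ in $H^{1/2}$. Hence $f=\theta\bar g$.
\end{proof}

\section{Model spaces on the upper half plane}

From now on, $(\eps_j)$ is a nonincreasing sequence in $(0,\frac1{16}]$ which
tends to $0$, and $B$ is the Blaschke product with zeros
$\lambda_j=j+\mi\eps_j$, $j\ge1$. We abbreviate $K^1_B(\R)$ to $K^1_B$. Let $k_j$
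be the largest integer such that $2^{-k_j}\ge8\eps_j$. Then $k_j\ge1$, the
sequence $(k_j)$ is nondecreasing and unbounded, and $k_j$ is comparable to
$\log(1/\eps_j)$.

\subsection{Residues}

Let $f=B\bar g\in K^1_B$, with $g\in H^1$. By Morera's theorem, the formula
$f(z)=B(z)\overline{g(\bar z)}$ continues $f$ meromorphically across the real
axis. Its poles are at most simple and lie among the $\bar\lambda_j$. Let
$c_j(f)$ be the residue at $\bar\lambda_j$.

A \emph{chain} is a finite sequence of bounded intervals $J_t$ such that
$2J_{t+1}\subset J_t$, where $2J$ has the same center as $J$ and twice its
length.

\begin{lemma}\label{residues}
There is an absolute constant $A\ge1$ such that, for all $f\in K^1_B$,
\begin{equation}\label{weighted}
\sum_jk_j|c_j(f)|\le A\|f\|_1,
\end{equation}
and, for every chain $(J_t)$ with endpoints in ${\mathbb Z}+\frac12$,
\begin{equation}\label{chain}
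\sum_t\Bigl|\sum_{j\in J_t}c_j(f)\Bigr|\le A\|f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_j(z)=(z-\lambda_j)/(z-\bar\lambda_j)$. Suppose that $z=x+\mi y$, $y>0$,
satisfies $|z-j|\ge8\eps_j$ for all $j\ge1$. Then
\[
1-|\rho_j(z)|^2=\frac{4\eps_jy}{|z-\bar\lambda_j|^2}
\le\frac{4\eps_jy}{(x-j)^2+y^2}\le\frac12 .
\]
Leaving out the integers adjacent to $x$, comparison with an integral bounds the
sum of these numbers by $\pi/4$. The full sum is thus less than $2$, and
$|B(z)|\ge\e^{-2}$. (The same computation at $z=\lambda_j$, with the $j$th
factor omitted, shows that $B$ is interpolating.) Consequently
$|f(\bar z)|\le\e^2|g(z)|$.

Let $\gamma_J$ be the upper half circle with diameter $J$. Suppose that $J$ has
its endpoints in ${\mathbb Z}+\frac12$, or that $J=[j-2^{-s},j+2^{-s}]$ with
$1\le s\le k_j$. Then the preceding estimate holds on $\gamma_J$, and the residue
theorem gives
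\begin{equation}\label{contour}
\Bigl|\sum_{j\in J}c_j(f)\Bigr|
\le\frac1{2\pi}\int_{\gamma_J}\bigl(|f|+\e^2|g|\bigr)\,|\dif z|.
\end{equation}

Consider a chain and a square of side $h$ standing on the axis. The half circles
with $|J_t|\le4h$ have total length at most $4\pi h$. The others are more than
$2h$ apart, so at most one of them meets the square. Hence arc length on
$\bigcup_t\gamma_{J_t}$ gives the square mass at most $Ch$. As
$\|g\|_1=\|f\|_1$, Carleson's theorem and~\eqref{contour} yield~\eqref{chain}.

For each $j$, the intervals $[j-2^{-s},j+2^{-s}]$, $1\le s\le k_j$, form a chain.
Its half circles give the square mass at most $C\min\{h,1\}$, and at most $h+2$
values of $j$ contribute. So Carleson's theorem applies to all these half circles
together, and we obtain~\eqref{weighted}.
\end{proof}

\subsection{Rational functions}

For a finitely supported sequence $c=(c_j)_{j\ge1}$ with $\sum c_j=0$, let
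\[
\cE c(x)=\sum_j\frac{c_j}{x-\bar\lambda_j},\qquad
\cE_0c(x)=\sum_j\frac{c_j}{x-j+\mi}.
\]
These functions are $O(x^{-2})$ at infinity. Thus $\cE c\in K^1_B$, and
$c_j(\cE c)=c_j$.

\begin{lemma}\label{rational}
If the absolute constant $A$ is large enough, then
\[
\|\cE c-\cE_0c\|_1\le A\sum_jk_j|c_j|.
\]
Moreover, $\|\cE_0c\|_1\le An\|c\|_\infty$ if $c$ is supported by $n$ consecutive
integers.
\end{lemma}

\begin{proof}
The first bound holds because
$\int|x+\mi\eps_j|^{-1}|x+\mi|^{-1}\dif x\le C\log(1/\eps_j)$. For the second, we
apply Plancherel's theorem to
\[
\cE_0c(x)=-\mi\int_0^\infty\e^{\mi x\xi}\e^{-\xi}
\sum_jc_j\e^{-\mi j\xi}\,\dif\xi
\]
and find $\|\cE_0c\|_2\le C\sqrt n\,\|c\|_\infty$. If $j_0$ is in the support of
$c$, this controls the integral over $|x-j_0|\le2n$. Elsewhere, since
$\sum c_j=0$, we have $|\cE_0c(x)|\le Cn^2\|c\|_\infty|x-j_0|^{-2}$.
\end{proof}

\section{Explicit spaces without unconditional basis}

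\begin{theorem}\label{main}
If $\eps_j=O(j^{-a})$ for some $a>0$, then $K^1_B$ is isomorphic to $\ell^1$.
Otherwise $K^1_B$ has no local unconditional structure.
\end{theorem}

The proof takes up this section.

\subsection{Fast decay}

Suppose that $\eps_j=O(j^{-a})$, so that $\log(j+1)=O(k_j)$. For $j\ge2$ let
\[
e_j(x)=\frac1{x-\bar\lambda_j}-\frac1{x-\bar\lambda_1}.
\]
By Lemma~\ref{rational},
\[
\|e_j\|_1\le2Ak_j+\int_\R\frac{(j-1)\,\dif x}{|x-1+\mi|\,|x-j+\mi|}
\le2Ak_j+C\log(j+1)=O(k_j).
\]
By~\eqref{weighted}, for $f\in K^1_B$ the series in
$h=f-\sum_{j\ge2}c_j(f)e_j$ converges in norm. We show that $h=0$.

Write $h=B\bar g$. As $c_j(h)=0$, the function $g$ vanishes at $\lambda_j$ for
$j\ge2$. Hence $h=\rho_1\bar g_1$ with $g_1\in H^1$. Functions in $H^1$ have
integral $0$, so $\int h\bar\varphi=0$ when $\varphi\in\rho_1H^\infty$ and when
$\varphi$ is constant, and therefore for all $\varphi\in H^\infty$. Also
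$\int h\varphi=0$. Taking exponentials for $\varphi$ gives $h=0$. Thus
$f\mapsto(k_jc_j(f))_{j\ge2}$ is an isomorphism onto $\ell^1$.

\subsection{A tree of blocks}

Suppose now that $\eps_j$ is not $O(j^{-a})$ for any $a>0$, and that $K^1_B$ has
local unconditional structure with constant $\Lambda$. We seek a contradiction.

The test functions will be Riesz products, as in Pe\l czy\'nski's proof that
$L^1$ does not embed in a space with an unconditional
basis~\cite[Prop.~1.d.1]{LT}. That argument cannot suffice by itself, since $L^1$
is a lattice. The additional ingredient is~\eqref{chain}, which will allow us to
find scales that the decomposition~\eqref{lust} keeps apart.

Let $M=3A^2\Lambda$. Fix an integer $m>2M+1$, then an integer $s\ge16m^5M$, and
put
\[
\eta=1/s,\qquad q=s^3,\qquad\delta=1/q=\eta^3,\qquad D=q^{ms}.
\]
There are an integer $k\ge mq$ and a set $\Omega$ of $D^k$ consecutive integers
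on which $k_j=k$. Indeed, if not, we would have $j\le O(1)+2D^{k_j}$, and
$\eps_j$ would decay like a power of $j$. Let $L=sk$, so that $|\Omega|=q^{mL}$.

For $0\le n\le mL$, let $\cD_n$ be the partition of $\Omega$ into $q^n$ blocks of
consecutive integers, all of the same size. A block $I\in\cD_n$ with $n\ge1$ is
one of the $q$ children of its parent $\hat I\in\cD_{n-1}$. Put
\[
u_I=\one_I-\delta\one_{\hat I},\qquad\phi_I=\cE\bigl(u_I/|I|\bigr).
\]
Lemma~\ref{rational} gives
\begin{equation}\label{phi}
\|\cE_0(u_I/|I|)\|_1\le Aq,\qquad\|\phi_I\|_1\le2Ak+Aq\le3Ak.
\end{equation}
For $y\in K^1_B$ and $b:\Omega\to{\mathbb C}$ write
$\sca{y,b}=\sum_{j\in\Omega}c_j(y)b(j)$. By~\eqref{weighted},
\begin{equation}\label{pairing}
|\sca{y,b}|\le Ak^{-1}\|y\|_1\|b\|_\infty.
\end{equation}
We have $\sca{\phi_I,u_I}=1-\delta$, and $\sca{\phi_I,u_J}=0$ when $I$ and $J$
have different sizes.

Take $(y_\nu^*,y_\nu)$ as in~\eqref{lust}, with $F$ the span of the $\phi_I$.
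By~\eqref{pairing}, if $f\in F$ and $\|f\|_1\le3Ak$, then
\begin{equation}\label{basic}
\sum_\nu|y_\nu^*(f)|\,|\sca{y_\nu,b}|\le M\|b\|_\infty .
\end{equation}
For $1\le n\le mL$ define
\[
\beta_n(\nu)=\Bigl(\sum_{J\in\cD_n}|\sca{y_\nu,u_J}|^2\Bigr)^{1/2}.
\]
Apply~\eqref{basic} to $f=\phi_I$ and $b=\sum_{J\in\cD_n}\pm u_J$, which is
bounded by $2$. Averaging over the signs and using Khinchin's inequality, we get
\begin{equation}\label{square}
\sum_\nu|y_\nu^*(\phi_I)|\,\beta_n(\nu)\le4M\qquad\text{for all $I$ and $n$.}
\end{equation}
Finally, for $J\in\cD_n$ let
\[
S_J=\{\nu:\ |\sca{y_\nu,u_J}|>\eta\,\beta_n(\nu)\}.
\]
By the definition of $\beta_n$, for each $\nu$ and $n$,
\begin{equation}\label{few}
\#\{J\in\cD_n:\ \nu\in S_J\}\le\eta^{-2}.
\end{equation}

\subsection{Choice of the scales}

Let $x$ be a uniform random point of $\Omega$. Given integers
$n_l\in((l-1)L,lL]$ for $1\le l\le m$, let $I_l$ be the block of $\cD_{n_l}$
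containing $x$. Put
\[
U_t=\bigcup_{l=t}^mS_{I_l},\qquad
\tau_\nu(l,l')=y_\nu^*(\phi_{I_l})\,\sca{y_\nu,u_{I_{l'}}}.
\]
These depend on $x$. By~\eqref{lust} and~\eqref{basic},
\begin{equation}\label{tau}
\sum_\nu\tau_\nu(l,l')=(1-\delta)\one_{\{l=l'\}},\qquad
\sum_\nu|\tau_\nu(l,l')|\le M.
\end{equation}

\begin{lemma}\label{scales}
The $n_l$ can be chosen so that, for all $t,l,l'\in\{1,\dots,m\}$,
\[
\E\,\Bigl|\sum_{\nu\in U_t}\tau_\nu(l,l')-\one_{\{l=l'\ge t\}}\Bigr|
\le5m^2M\eta .
\]
\end{lemma}

\begin{proof}
There are three cases, and only the last one restricts the $n_l$.

\emph{Case $l'\ge t$.} If $\nu\notin U_t$, then $\nu\notin S_{I_{l'}}$.
By~\eqref{square}, $\sum_{\nu\notin U_t}|\tau_\nu(l,l')|\le4M\eta$.
By~\eqref{tau}, the error is at most $4M\eta+\delta\le5M\eta$.

\emph{Case $l\le l'<t$.} Here $\tau_\nu(l,l')$ is determined by $I_{l'}$. Given
$I_{l'}$, each $I_r$ with $r\ge t$ is uniform among at least $q$ blocks.
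By~\eqref{few}, the conditional probability that $\nu\in U_t$ is at most
$m\delta\eta^{-2}=m\eta$. By~\eqref{tau}, the expected error is at most $mM\eta$.

\emph{Case $l'<t$ and $l'<l$.} We choose $n_m$ arbitrarily, and then
$n_{m-1},\dots,n_1$ in this order. Suppose that $n_{l'+1},\dots,n_m$ are fixed.
For $t,l>l'$ the random function
\[
h=\sum_{\nu\in U_t}y_\nu^*(\phi_{I_l})\,y_\nu
\]
is then defined, and the quantity to be estimated is $\E|\sca{h,u_{I_{l'}}}|$.
We have $\|h\|_1\le3A\Lambda k$. So $|\sca{h,b}|\le M\|b\|_\infty$,
by~\eqref{pairing}.

Let $J_n$ be the block of $\cD_n$ containing $x$, for $(l'-1)L<n\le l'L$. Call it
\emph{interior} if it is neither the first nor the last child of its parent; this
has probability $1-2\delta$. The interior $J_n$, extended by $\frac12$ at both
ends, form a chain. Hence~\eqref{chain} gives, for every $x$,
\[
\sum_{J_n\text{ interior}}|\sca{h,\one_{J_n}}|\le A\|h\|_1\le Mk=M\eta L .
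\]
Each of the other blocks contributes at most $M$, and
$|\sca{h,\delta\one_{\hat J_n}}|\le\delta M$. Therefore
\[
\frac1L\sum_n\E\,|\sca{h,u_{J_n}}|\le M\eta+3M\delta\le4M\eta .
\]
Add these inequalities over the fewer than $m^2$ pairs $(t,l)$. For some $n$ the
resulting term is at most $4m^2M\eta$, and we take $n_{l'}=n$.
\end{proof}

\subsection{Random nested sets}

Fix $n_1,\dots,n_m$ as in Lemma~\ref{scales}. For each $l$ and each block of
$\cD_{n_l-1}$, select one child uniformly at random, all selections being
independent. Let $\cR_l\subset\cD_{n_l}$ be the set of selected children. Put
\[
G_0=\Omega,\qquad G_l=G_{l-1}\cap\bigcup_{J\in\cR_l}J .
\]
Then $|G_l|=\delta^l|\Omega|$, and
\[
b_l:=\one_{G_l}-\delta\one_{G_{l-1}}=\sum_{J\in\cR_l,\ J\subset G_{l-1}}u_J .
\]
Our test functions are
\[
f=\cE\Bigl(\frac{\one_{G_m}}{|G_m|}-\frac{\one_\Omega}{|\Omega|}\Bigr)
=\sum_{l=1}^m\cE\Bigl(\frac{b_l}{|G_l|}\Bigr),\qquad
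b=\sum_{l=1}^m(-1)^lb_l .
\]
As the $G_l$ are nested, $\|b\|_\infty\le2$. Each $b_l/|G_l|$ is the average of
the $u_J/|J|$ over the blocks $J\in\cD_{n_l}$ contained in $G_l$. So $f\in F$,
and by Lemma~\ref{rational} and~\eqref{phi},
\[
\|f\|_1\le2Ak+mAq\le3Ak.
\]

Let $\omega_\nu=(-1)^t$, where $t$ is the largest index such that $\nu\in S_J$ for
some $J\in\cR_t$. If there is no such index, let $\omega_\nu=0$.
By~\eqref{basic}, the random variable
\[
Z=\sum_\nu\omega_\nu\,y_\nu^*(f)\,\sca{y_\nu,b}
\]
satisfies $|Z|\le2M$. We show that its expectation is close to $m$.

Once the selections are made, pick $x$ uniformly in $G_m$. A point lies in $G_m$
exactly when $m$ specified selections take specified values, and $|G_m|$ is
constant. Hence $x$ is uniform in $\Omega$. Given $x$, the blocks
$I_1,\dots,I_m$ are selected, while the selections in all other parents remain
independent and uniform.

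All the blocks of $\cD_{n_l}$ inside $G_l$ contain equally many points of $G_m$.
Thus $f$ is the conditional expectation of $\sum_l\phi_{I_l}$ given the
selections, and
\begin{equation}\label{expansion}
\E Z=\sum_{l,l'=1}^m(-1)^{l'}\,
\E\sum_\nu\omega_\nu\,y_\nu^*(\phi_{I_l})\,\sca{y_\nu,b_{l'}}.
\end{equation}
We evaluate each of these $m^2$ expectations in three steps.

First we replace $b_{l'}$ by $u_{I_{l'}}$. Condition on $x$ and on
$\cR_1,\dots,\cR_{l'-1}$. The $u_J$ attached to the children of a block add up to
$0$. So $\sca{y_\nu,b_{l'}-u_{I_{l'}}}$ is a sum of independent centered
variables, with total variance at most $\delta\beta_{n_{l'}}(\nu)^2$. Since
$|\omega_\nu|\le1$, inequality~\eqref{square} shows that the replacement costs at
most $4M\sqrt\delta\le4M\eta$. We are left with
$\E\sum_\nu\omega_\nu\tau_\nu(l,l')$.

Next we replace $\omega_\nu$ by
\[
\omega_\nu'=\sum_{t=1}^m(-1)^t\bigl(\one_{U_t}(\nu)-\one_{U_{t+1}}(\nu)\bigr),
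\qquad U_{m+1}=\emptyset .
\]
The two agree unless $\nu\in S_J$ for some $t$ and some $J\in\cR_t$ other than
$I_t$. Given $x$, this event has probability at most $m\delta\eta^{-2}=m\eta$,
by~\eqref{few}. By~\eqref{tau}, the cost is at most $2mM\eta$.

Finally, Lemma~\ref{scales} gives
\[
\Bigl|\E\sum_\nu\omega_\nu'\tau_\nu(l,l')-(-1)^l\one_{\{l=l'\}}\Bigr|
\le10m^3M\eta .
\]

The three errors add up to at most $16m^3M\eta$. So~\eqref{expansion} yields
\[
|\E Z-m|\le16m^5M\eta\le1 .
\]
Hence $m\le2M+1$, contrary to the choice of $m$. This proves
Theorem~\ref{main}.\qed\medskip

Combining Theorem~\ref{main} with~\eqref{transfer}, we obtain the corresponding
statement on the torus.

\begin{corollary}
There is an interpolating Blaschke product $\theta$ on the disk such that
$K^1_\theta$ has no unconditional basis. This space is not isomorphic to a
complemented subspace of $H^1$, of $L^1$, or of any Banach lattice.
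\end{corollary}

\end{document}
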